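\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[scale=.75]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HD}{H^1_D}
\newcommand{\meas}{\mathrm{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mathrm{eq}}

\title[Drift-diffusion systems at large bias]{Large-time behavior of drift-diffusion systems and of their finite volume schemes at large bias}
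\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the van Roosbroeck system for semiconductors far from thermal equilibrium, on a bounded Lipschitz domain with mixed boundary conditions. We prove that once the applied bias is large enough, there is exactly one steady state and it attracts all solutions, at an exponential rate which tends to infinity with the bias. This holds in any dimension, for any bounded doping profile, Debye length and contact densities. For a given device, multiple steady states and oscillations are therefore confined to a bounded set of voltages. The same result is proved for the family of finite volume $B$-schemes, uniformly on fine meshes and without any Péclet or time step condition. We also show that fine $B$-schemes decay exponentially to their own steady state near every bias at which the continuous system is stable, in particular near thermal equilibrium, as was observed numerically by Chainais-Hillairet and Herda.
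\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the large-time behavior of the drift-diffusion system for semiconductors when a voltage is applied between the contacts of the device, and with the same question for its two-point finite volume approximations. The densities and the potential are prescribed on the contacts, and the remainder of the boundary is insulating.

At thermal equilibrium the free energy is a Lyapunov functional, and Gajewski and Gröger \cite{GG} used it to prove exponential convergence. For general boundary data, Fang and Ito \cite{FI1,FI2} obtained time-uniform bounds and a compact attractor, but not the structure of this attractor. Convergence to a current-carrying state has since been established by perturbation of the equilibrium: see Kan and Suzuki \cite{KS}, Constantin, Ignatova and Lee \cite{CIL} for electrolytes, and Jüngel and Nguyen \cite{JN} for memristors. These theorems require a small bias or small currents.

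Some restriction is necessary. Mock \cite{Mock} computed a device with three steady states at voltages above a moderate threshold, and Alabau \cite{Al98} gave a method for constructing devices with several steady states. The uniqueness results that we know beyond small bias concern special one-dimensional devices \cite{Al94,Al96}, or small two-dimensional domains with restricted doping \cite{NN}. They do not address the evolution problem. A large bias is thus usually regarded as the regime in which uniqueness and stability are in doubt.

At the discrete level, Bessemoulin-Chatard and Chainais-Hillairet \cite{BC} obtained exponential decay to thermal equilibrium for the Scharfetter-Gummel scheme, which preserves this equilibrium exactly. Chainais-Hillairet and Herda \cite{CH} considered the whole family of $B$-schemes of \cite{CD}. For boundary-driven Fokker-Planck equations, they proved that each of these schemes decays exponentially to its own steady state. For the drift-diffusion system they observed the same behavior numerically, both for thermal data and after adding a bias. They left both cases unproved, and pointed out the lack of a large-time theory away from equilibrium, even for the continuous model.

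In this paper we show that a large bias \emph{restores} uniqueness and stability. For any given device, there is a threshold above which the steady state is unique and globally exponentially stable. Neither the doping nor the densities are assumed small, the Debye length is arbitrary, the applied field may have stagnation points, and there may be any number of contacts. To the best of our knowledge, this is the first convergence theorem for a general device far from equilibrium. It implies that the additional branches of a current-voltage diagram such as Mock's must terminate. We then prove the same theorem for all $B$-schemes, and show that on fine meshes they also decay exponentially near thermal equilibrium. Our thresholds are not sharp, and we do not describe the dynamics of the continuous system at intermediate voltages.

The proof rests on two facts. First, the densities eventually obey a bound which does not depend on the bias. Time-uniform bounds are known \cite{FI1,KS,BCJ}, and we use the classical monotonicity of the drift terms together with Stampacchia's truncations; the independence of the bias is what matters here. Second, the applied field sweeps perturbations out through the contacts. We measure this with a quadratic entropy whose weights are affine functions of the applied potential, with opposite slopes for electrons and holes. Its dissipation is the quadratic form of a Schrödinger operator whose lowest eigenvalue diverges with the bias. The idea that a strong incompressible drift enhances dissipation is due to other authors, see \cite{BHN,CKRZ}, and \cite{KX} for a nonlinear application. Weighted entropies are in the spirit of \cite{MMP}. In our problem the drift is self-consistent, the two species are carried in opposite directions, and the estimate has to survive the nonlinearity of the numerical fluxes.

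\subsection*{Outline}
Section~\ref{sec:pde} is devoted to the continuous system. Its main result, and that of the paper, is Theorem~\ref{t:pde}. We also compute the current-voltage characteristic at large bias. In Section~\ref{sec:fv} we introduce the $B$-schemes and prove the discrete counterpart, Theorem~\ref{t:fv}. In Section~\ref{sec:stable}, Theorem~\ref{t:transfer} transfers exponential decay to the schemes at every bias where the continuous system is stable, which includes thermal equilibrium. Section~\ref{sec:conclusion} lists what remains open.

\section{Drift-diffusion systems at large bias}\label{sec:pde}

Let $\Omega\subset\RR^d$, $d\geq1$, be a bounded connected Lipschitz open set. Its boundary consists of a non-empty relatively open part $\Gamma_D$ and of the complement $\Gamma_N$. The electron density $N$, the hole density $P$ and the potential $V$ solve
\begin{equation}\label{e:dd}
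\left\{
\begin{aligned}
\partial_tN-\mu_N\nabla\cdot(\nabla N-N\nabla V)&=-R(N,P),\\
\partial_tP-\mu_P\nabla\cdot(\nabla P+P\nabla V)&=-R(N,P),\\
-\lambda^2\Delta V&=P-N+C,
\end{aligned}
\right.
\end{equation}
with $(N,P,V)=(N^D,P^D,V^D)$ on $\Gamma_D$ and homogeneous Neumann conditions on $\Gamma_N$. The mobilities $\mu_N,\mu_P$ and the Debye length $\lambda$ are positive constants. We assume that
\begin{gather}
C\in L^\infty(\Omega),\qquad R(N,P)=r(N,P)(NP-1),\quad r\in C^1([0,\infty)^2),\quad 0\leq r\leq\bar r,\tag{H1}\label{h:1}\\
N^D,P^D\in H^1(\Omega),\qquad 0\leq N^D,P^D\leq M\quad\text{for some }M>0.\tag{H2}\label{h:2}
\end{gather}
This includes $R=0$, as in \cite{CH}, and Shockley-Read-Hall recombination. The \emph{bias} is a vector $U\in\RR^q$ which enters through
\begin{equation}\tag{H3}\label{h:3}
V^D=V^b+\sum_{i=1}^qU_i\,\psi_i^D,\qquad V^b,\psi_i^D\in H^1(\Omega)\cap L^\infty(\Omega),
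\end{equation}
where no non-trivial linear combination of the $\psi_i^D$ is constant on $\Gamma_D$. Typically there are $q+1$ contacts, one of them is grounded, $V^b$ is the built-in potential, and $\psi_i^D$ equals $1$ on the $i$-th contact and $0$ on the others. As usual for Ohmic contacts, $N^D$ and $P^D$ do not change with $U$. We call \emph{device} the collection of all the data except $U$. The letter $c$ stands for positive constants depending only on the device.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\meas$ for the Lebesgue measure, and $\HD$ for the functions of $H^1(\Omega)$ which vanish on $\Gamma_D$. The identity $\Delta V=f$ always includes the Neumann condition: it means that $\int\nabla V\cdot\nabla\chi=-\int f\chi$ for all $\chi\in\HD$. Harmonic functions are understood in the same way. A \emph{solution} on a time interval is a pair $u=(N,P)$ of non-negative functions such that, on compact subintervals, $N$ and $P$ are bounded, $N-N^D$ and $P-P^D$ belong to $L^2(\HD)$, the time derivatives belong to $L^2((\HD)')$, and \eqref{e:dd} holds weakly with $V(t)\in V^D+\HD$. A \emph{steady state} is a time-independent solution.

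Three standard tools will be used. The Sobolev inequality $\|v\|_{L^{d/(d-1)}}\leq c\|\nabla v\|_{L^1}$, applied to $v=w^2$, and Hölder's inequality give
\begin{equation}\label{e:FK}
\|w\|\leq c\,\meas(\{w\neq0\})^{1/d}\,\|\nabla w\|,\qquad w\in\HD.
\end{equation}
Next, Stampacchia's lemma \cite{St} states that if $a:[1,2]\to[0,a_0]$ is non-increasing and
\begin{equation}\label{e:stamp}
(k'-k)^2a(k')\leq\eps\,a(k)^{1+2/d}\quad\text{for }1\leq k<k'\leq2,
\end{equation}
then $a(2)=0$ provided that $\eps\leq\eps_0(a_0,d)$. With \eqref{e:FK} it yields the classical estimate $\|Z\|_\infty\leq\|Z\|_{L^\infty(\Gamma_D)}+c\|\Delta Z\|_\infty$. Finally, if $V\in H^1(\Omega)$ and $\Delta V$ are bounded, the test function $Vw^2$ gives
\begin{equation}\label{e:cacc}
\|w\nabla V\|^2\leq4\|V\|_\infty^2\|\nabla w\|^2+2\|V\|_\infty\|\Delta V\|_\infty\|w\|^2,\qquad w\in\HD,
\end{equation}
first for bounded $w$ and then by truncation. In particular, multiplication by a smooth function of such a $V$ is continuous on $\HD$. No further regularity of the potential is needed.

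\subsection{Bounds independent of the bias}

\begin{prop}\label{p:bound}
There are $\gamma>0$ and $M_1\geq M$, depending only on the device, such that for all $U\in\RR^q$ every solution on $[0,T)$, $T\leq\infty$, satisfies
\[
N(t),\,P(t)\ \leq\ 2\left(M_1+M_0\,e^{-\gamma t}\right),\qquad M_0=\max\left(\|N(0)\|_\infty,\|P(0)\|_\infty\right).
\]
\end{prop}

\begin{proof}
In this proof $c$ depends only on $\Omega,\Gamma_D,\mu_N,\mu_P$. For a small $\eps>0$, set
\[
\gamma=\eps,\qquad M_1=M+\eps^{-1}\left(\lambda^{-2}\|C\|_\infty^2+\bar r\right),\qquad \ell(t)=M_1+M_0e^{-\gamma t},
\]
so that $-\eps\ell\leq\ell'\leq0$. Given $k\in[1,2]$, let $y=(N-k\ell)^+$, $z=(P-k\ell)^+$ and $Y=(y,z)/\ell$. We define
\[
E=\frac1{\ell^2}\left(\frac{\|y\|^2}{\mu_N}+\frac{\|z\|^2}{\mu_P}\right),\qquad A=\meas(\{y>0\})+\meas(\{z>0\}),\qquad a(k)=\sup_tA(t).
\]

\emph{Step 1: The drift terms.} We test the first two equations with $y/\mu_N$ and $z/\mu_P$, which belong to $\HD$. With $g(s)=\frac12(s^2-k^2\ell^2)^+$, one has $N\nabla y=\nabla g(N)$ and $P\nabla z=\nabla g(P)$. The drift terms therefore contribute
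\[
\int\nabla V\cdot\nabla\big(g(N)-g(P)\big)=\frac1{\lambda^2}\int(P-N+C)\big(g(N)-g(P)\big),
\]
and $V^D$ has disappeared. By the mean value theorem, $g(N)-g(P)=\vartheta\,(N-P)$ with $0\leq\vartheta\leq N\mathbf 1_{y>0}+P\mathbf 1_{z>0}$. Since $(C-s)s\leq C^2/4$ for all $s$, we get
\begin{equation}\label{e:mono}
(P-N+C)\big(g(N)-g(P)\big)\leq\tfrac14\|C\|_\infty^2\left(N\mathbf 1_{y>0}+P\mathbf 1_{z>0}\right).
\end{equation}
We now divide by $\ell^2$, and use $N\mathbf 1_{y>0}\leq y+2\ell\,\mathbf 1_{y>0}$, the same bound for $P$, $-R\leq\bar r$ and $|\ell'|\leq\eps\ell$. This gives
\begin{equation}\label{e:level}
\tfrac12E'+\|\nabla Y\|^2\leq c\,\eps\left(E+\|Y\|_{L^1}+A\right)\leq c\,\eps\,(E+A).
\end{equation}

\emph{Step 2: Iteration on the levels.} By \eqref{e:FK}, $E\leq c\,a(k)^{2/d}\|\nabla Y\|^2$, with $a(k)\leq2\meas(\Omega)$. For small $\eps$ the term $c\eps E$ is thus absorbed, and if $a(k)>0$ we obtain $E'+c^{-1}a(k)^{-2/d}E\leq c\,\eps\,a(k)$. As $E(0)=0$, it follows that
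\begin{equation}\label{e:Ebound}
E\leq c\,\eps\,a(k)^{1+2/d}\quad\text{at all times}.
\end{equation}
Chebyshev's inequality turns \eqref{e:Ebound} into \eqref{e:stamp}, with $c\eps$ in place of $\eps$. Hence $a(2)=0$ if $\eps$ is small enough.
\end{proof}

We set $M_*=6M_1$, and we call \emph{confined} a solution with values in $[0,M_*]$. A solution with $M_0\leq2M_1$ is confined, and any solution is confined from the time
\[
t_0=\gamma^{-1}\ln(1+M_0/M_1)
\]
on. Steady states, and more generally bounded solutions on $(-\infty,0]$, do not exceed $2M_1$.

\begin{rema}\label{r:exist}
Bounded non-negative initial data give rise to a global solution, see \cite{GG}. Under our assumptions the argument is as follows. Take $(N^*,P^*)$ with values in $[0,2\max(M,M_0)]$ and compute the associated potential. Solve the two linear parabolic equations with this potential and the reaction terms $r(N^*,P^*)(NP^*-1)$ and $r(N^*,P^*)(N^*P-1)$; this is possible thanks to \eqref{e:cacc}. Since $\Delta V$ is bounded, the maximum principle keeps $(N,P)$ in the same range on a short time interval. The Aubin-Lions lemma and Schauder's theorem give a local solution, which Proposition~\ref{p:bound} extends to all times.
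\end{rema}

\subsection{Dissipation induced by the applied field}

Let $\Psi$ be the harmonic function equal to $\sum_iU_i\psi_i^D$ on $\Gamma_D$. For a confined solution we write $V=\Psi+Z$. Then
\begin{equation}\label{e:split}
\|\Psi\|_\infty\leq c|U|,\qquad \|\Delta V\|_\infty\leq b:=\lambda^{-2}(M_*+\|C\|_\infty),\qquad\|Z\|_\infty\leq Z_*:=\|V^b\|_\infty+c\,b,
\end{equation}
where $b$ and $Z_*$ do not depend on $U$. We introduce the weights
\[
\varphi_\pm=1\pm\theta\,\Psi\in\left[\tfrac12,\tfrac32\right],\qquad\theta=\left(1+2\|\Psi\|_\infty+4Z_*^2\right)^{-1},
\]
as well as the dissipation and its lowest eigenvalue
\[
\cD(w)=\|\nabla w\|^2+\theta\,\|w\nabla\Psi\|^2,\qquad\Lambda(U)=\inf\left\{\cD(w):w\in\HD,\ \|w\|=1\right\}.
\]

\begin{lem}\label{l:coerc}
If $V$ is the potential of a confined solution at some time, then for all $w\in\HD$,
\[
\int(\nabla w\mp w\nabla V)\cdot\nabla(\varphi_\mp w)\ \geq\ \tfrac14\cD(w)-b\,\|w\|^2 .
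\]
\end{lem}

\begin{proof}
We treat the upper sign, the other being obtained by changing $(V,\Psi)$ into $(-V,-\Psi)$. By \eqref{e:cacc} we may assume $w$ bounded. Write $\varphi=\varphi_-$. One has $w\nabla(\varphi w)=\frac12\nabla(\varphi w^2)-\frac\theta2w^2\nabla\Psi$, and $\int w\nabla w\cdot\nabla\Psi=0$ because $\Psi$ is harmonic. The left-hand side is therefore equal to
\[
\int\varphi|\nabla w|^2+\frac12\int\varphi w^2\Delta V+\frac\theta2\int w^2\,\nabla V\cdot\nabla\Psi .
\]
Testing the equation for $\Psi$ with $Zw^2$, we find
\[
\int w^2\,\nabla V\cdot\nabla\Psi=\|w\nabla\Psi\|^2-2\int Zw\,\nabla w\cdot\nabla\Psi\geq\tfrac12\|w\nabla\Psi\|^2-2Z_*^2\|\nabla w\|^2 .
\]
The result follows from $\frac12\leq\varphi\leq\frac32$ and $\theta Z_*^2\leq\frac14$.
\end{proof}

\begin{lem}\label{l:Lambda}
One has $\Lambda(U)\to\infty$ as $|U|\to\infty$.
\end{lem}

\begin{proof}
Otherwise there are $|U_j|\to\infty$ and $w_j\in\HD$ with $\|w_j\|=1$ and $\cD(w_j)$ bounded. Along a subsequence, $w_j\to w$ in $L^2$ and $U_j/|U_j|$ converges. Then $\Psi_j/|U_j|$ converges in $H^1$ to a harmonic function $\psi$, which is not constant by \eqref{h:3}. Since $\theta_j|U_j|^2\to\infty$, the products $w_j\nabla\Psi_j/|U_j|$ tend to $0$ in $L^2$, so $w\nabla\psi=0$. But $\nabla\psi$ is real analytic and not identically zero in the connected set $\Omega$, hence non-zero almost everywhere. This contradicts $\|w\|=1$.
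\end{proof}

\subsection{Uniqueness and exponential decay}

We can now state the main result of the paper.

\begin{theo}\label{t:pde}
Assume \eqref{h:1}--\eqref{h:3}, and let $\kappa(U)=\min(\mu_N,\mu_P)\,\Lambda(U)/24$, which tends to infinity with $|U|$. There is $U_*$, depending only on the device, such that the following holds for $|U|\geq U_*$. Any two confined solutions satisfy
\begin{equation}\label{e:contr}
\|u(t)-\tilde u(t)\|\leq c\,e^{-\kappa(U)t}\,\|u(0)-\tilde u(0)\|,\qquad t\geq0.
\end{equation}
The system \eqref{e:dd} has exactly one steady state $u^\infty$, and every solution on $[0,\infty)$ satisfies
\begin{equation}\label{e:decay}
\|u(t)-u^\infty\|+\|\nabla(V(t)-V^\infty)\|\leq c\,e^{-\kappa(U)(t-t_0)},\qquad t\geq t_0 .
\end{equation}
\end{theo}

The threshold and the rate are the same for all initial data, which enter only through $t_0$.

\begin{rema}\label{r:rate}
The proof gives an explicit sufficient condition, namely $\Lambda(U)\geq16\,c_1$ with $c_1$ as in \eqref{e:diss}. Between two parallel plates, where $|\nabla\Psi|$ is proportional to $|U|$, the rate grows at least linearly in $|U|$. In that geometry, and with $R=0$, one finds $U_*=O(\lambda^{-8})$ as $\lambda\to0$, and $U_*=O(\lambda^{-4})$ if $C=0$. In any geometry $\Lambda(U)$ is at least the Poincaré eigenvalue of $\HD$. Hence for $R=0$ and large $\lambda$ the theorem holds at every bias.
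\end{rema}

\begin{proof}
We proceed in three steps.

\emph{Step 1: Entropy dissipation.} Given two confined solutions, let $(y,z)=u-\tilde u$ and $W=V-\tilde V\in\HD$. They satisfy
\begin{equation}\label{e:diff}
\left\{
\begin{aligned}
\partial_ty-\mu_N\nabla\cdot(\nabla y-y\nabla V-\tilde N\nabla W)&=R(\tilde u)-R(u),\\
\partial_tz-\mu_P\nabla\cdot(\nabla z+z\nabla V+\tilde P\nabla W)&=R(\tilde u)-R(u),\\
-\lambda^2\Delta W&=z-y .
\end{aligned}
\right.
\end{equation}
We consider the weighted entropy
\begin{equation}\label{e:H}
\cH=\int\left(\frac{\varphi_-\,y^2}{\mu_N}+\frac{\varphi_+\,z^2}{\mu_P}\right),
\end{equation}
and test the first two equations with $\varphi_-y/\mu_N$ and $\varphi_+z/\mu_P$. Since $\theta\leq1$, one has $\|\nabla(\varphi_-y)\|\leq2\,\cD(y)^{1/2}$, so that
\[
\left|\int\tilde N\,\nabla W\cdot\nabla(\varphi_-y)\right|\leq\tfrac18\cD(y)+8M_*^2\|\nabla W\|^2,
\]
and likewise for $z$. Moreover $\|\nabla W\|\leq c\lambda^{-2}\|y-z\|$. Let $L_R$ be the Lipschitz constant of $R$ on $[0,M_*]^2$. Lemma~\ref{l:coerc} yields
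\begin{equation}\label{e:diss}
\tfrac12\cH'+\tfrac18\big(\cD(y)+\cD(z)\big)\leq c_1\left(\|y\|^2+\|z\|^2\right),\qquad c_1=b+c\left(\lambda^{-4}M_*^2+L_R\right),
\end{equation}
where $c$ depends only on $\Omega,\Gamma_D,\mu_N,\mu_P$. The constant $c_1$ does not depend on $U$.

\emph{Step 2: Contraction.} By Lemma~\ref{l:Lambda}, there is $U_*$ such that $\Lambda(U)\geq16\,c_1$ for $|U|\geq U_*$. Then \eqref{e:diss} gives $\cH'\leq-\frac18\Lambda(U)(\|y\|^2+\|z\|^2)\leq-2\kappa(U)\cH$, which proves \eqref{e:contr}.

\emph{Step 3: The steady state.} Let $u$ be a solution with zero initial data, so that $N,P\leq2M_1$. Applying \eqref{e:contr} to $u$ and its time translates, we see that $u(t)$ converges in $L^2$ to some $u^\infty$ with values in $[0,2M_1]$. A solution $\tilde u$ issued from $u^\infty$ is confined, and $\|\tilde u(s)-u(t+s)\|\leq c\|u^\infty-u(t)\|$. Letting $t\to\infty$ shows that $\tilde u(s)=u^\infty$ for all $s$, so $u^\infty$ is a steady state. All steady states are confined, hence they coincide by \eqref{e:contr}. Finally, \eqref{e:decay} follows from \eqref{e:contr} started at time $t_0$ and from the Poisson equation.
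\end{proof}

\subsection{The current-voltage characteristic}

For a device with two contacts, the steady state can be identified at leading order. Each carrier takes the density of the contact through which it enters, and the doping is forgotten. Suppose that $q=1$, that $\Gamma_D=\Gamma_0\cup\Gamma_1$, and that $(N^D,P^D,\psi_1^D)$ equals the constant $(N_i,P_i,i)$ on $\Gamma_i$. Then $\Psi=U\psi$ with $0\leq\psi\leq1$, and the total current of a steady state is
\[
I=\int\big(\mu_N(N\nabla V-\nabla N)+\mu_P(P\nabla V+\nabla P)\big)\cdot\nabla\psi .
\]

\begin{prop}
As $U\to+\infty$, the steady state converges to $(N_0,P_1)$ in $L^2(\Omega)$, and
\[
I=(\mu_NN_0+\mu_PP_1)\,\|\nabla\psi\|^2\,U+O(\sqrt U).
\]
\end{prop}

\begin{proof}
Let $w=N-N_0$, and test the first equation with $\chi=(1-\psi)w\in\HD$. Using $w\nabla\chi=\frac12\nabla(w\chi)-\frac12w^2\nabla\psi$, we obtain
\[
\int(1-\psi)|\nabla w|^2+\frac12\int w^2\,\nabla V\cdot\nabla\psi=\frac12\int\nabla(w^2)\cdot\nabla\psi-\int\left(N_0+\frac w2\right)\chi\,\Delta V-\frac1{\mu_N}\int R\,\chi .
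\]
The first integral on the right equals $(N_1-N_0)^2\|\nabla\psi\|^2$ since $\psi$ is harmonic, and the other two are bounded by Proposition~\ref{p:bound}. As $V=U\psi+Z$ with $\|\nabla Z\|\leq c$, we get $U\|(N-N_0)\nabla\psi\|^2\leq c$. Exchanging the contacts gives $U\|(P-P_1)\nabla\psi\|^2\leq c$. The densities are bounded and $\nabla\psi\neq0$ almost everywhere, so they converge in $L^2$. The expansion of $I$ follows, because $\int\nabla N\cdot\nabla\psi$ and $\int\nabla P\cdot\nabla\psi$ do not depend on $U$.
\end{proof}

\section{Finite volume schemes at large bias}\label{sec:fv}

In the rest of the paper, $\Omega$ is polyhedral and $\overline{\Gamma_D}$ is a finite union of polytopes of dimension $d-1$. Smooth functions vanishing near $\overline{\Gamma_D}$ are then dense in $\HD$, see \cite{BMMM}. We also assume that
\begin{equation}\tag{H4}\label{h:4}
N^D,\ P^D,\ V^b\text{ and the }\psi_i^D\text{ are Lipschitz continuous on }\overline\Omega .
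\end{equation}

\subsection{Numerical schemes}

\subsubsection{Mesh and discrete data}
We use admissible meshes in the sense of \cite{EGH}. The cells $K\in\T$ are open convex polytopes of diameter at most $\Delta x$, with centers $\bx_K\in K$. Each boundary edge lies in $\overline{\Gamma_D}$ or in $\Gamma_N$. Neumann edges carry no flux and are omitted, so that $\E$ denotes the set of interior and Dirichlet edges, and $\E_K$ those of $K$. Let $\bn_{K,\sigma}$ be the outward unit normal. For $\sigma=K|L$ we require $\bx_L-\bx_K=d_\sigma\bn_{K,\sigma}$ with $d_\sigma>0$. For a Dirichlet edge we require that $\bx_\sigma=\bx_K+d_\sigma\bn_{K,\sigma}$ belongs to $\overline\sigma$ for some $d_\sigma>0$. We set $\tau_\sigma=\meas(\sigma)/d_\sigma$ and assume that, for a fixed $\xi>0$, the distance $d_{K,\sigma}$ from $\bx_K$ to the hyperplane of $\sigma$ satisfies
\begin{equation}\tag{H5}\label{h:5}
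d_{K,\sigma}\geq\xi\,d_\sigma\qquad\text{for all }K\in\T,\ \sigma\in\E_K .
\end{equation}

A discrete function $w$ has values $w_K$ in the cells and $w_\sigma$ on the Dirichlet edges. Integrals and $L^p$ norms refer to the associated piecewise constant function. We write $w\in H_\T$ if all the $w_\sigma$ vanish. The Dirichlet data are evaluated at the points $\bx_\sigma$, and $C_K$ is the mean of $C$ on $K$. With $w_{K,\sigma}=w_L$ if $\sigma=K|L$ and $w_{K,\sigma}=w_\sigma$ otherwise, we set
\[
D_{K,\sigma}w=w_{K,\sigma}-w_K,\qquad\av w_\sigma=\tfrac12(w_K+w_{K,\sigma}),\qquad(\Delta_\T w)_K=\frac1{\meas(K)}\sum_{\sigma\in\E_K}\tau_\sigma D_{K,\sigma}w .
\]
Indices are dropped in sums over $\E$ which do not depend on the orientation of the edges. For instance, $|w|_1^2=\sum_\sigma\tau(Dw)^2$. We shall often use
\[
D(vw)=\av vDw+\av wDv,\qquad\av{w^2}=\av w^2+\tfrac14(Dw)^2,
\]
and $\sum_\sigma\tau\,Dv\,Dw=-\int w\,\Delta_\T v$ for $w\in H_\T$.

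\subsubsection{Definition of the schemes}
Following \cite{CD,CH}, let $B$ be a function such that
\begin{equation}\tag{H6}\label{h:6}
B\geq0,\qquad B(0)=1,\qquad B(-x)-B(x)=x,\qquad B\text{ is $L_B$-Lipschitz on }\RR .
\end{equation}
Examples are the upwind scheme $B(x)=1+\max(-x,0)$ and the Scharfetter-Gummel scheme $B(x)=x/(e^x-1)$. Another one is $B(x)=\max(0,1-x/2,-x)$, which is the centered scheme as long as the Péclet condition $|DV|\leq2$ holds. The even part $S(x)=\frac12(B(x)+B(-x))$ satisfies
\begin{equation}\label{e:S}
|x|\leq2S(x),\qquad|S(x)-1|\leq L_B|x|,\qquad\text{hence}\quad S\geq s_0:=(1+2L_B)^{-1}.
\end{equation}
With $x=D_{K,\sigma}V$, the numerical flux is
\[
\F_{K,\sigma}[N,V]=\tau_\sigma\big(B(-x)N_K-B(x)N_{K,\sigma}\big)=\tau_\sigma\big(x\,\av N_\sigma-S(x)\,D_{K,\sigma}N\big).
\]
Given a time step $\Delta t>0$ and $t^n=n\Delta t$, the scheme reads
\begin{equation}\label{e:scheme}
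\left\{
\begin{aligned}
&\meas(K)\frac{N_K^{n+1}-N_K^n}{\Delta t}+\mu_N\sum_{\sigma\in\E_K}\F_{K,\sigma}[N^{n+1},V^{n+1}]=-\meas(K)R(u_K^{n+1}),\\
&\meas(K)\frac{P_K^{n+1}-P_K^n}{\Delta t}+\mu_P\sum_{\sigma\in\E_K}\F_{K,\sigma}[P^{n+1},-V^{n+1}]=-\meas(K)R(u_K^{n+1}),\\
&-\lambda^2\Delta_\T V^n=P^n-N^n+C .
\end{aligned}
\right.
\end{equation}
Solutions and steady states are again required to be non-negative. From now on, constants may depend on $\xi$ and $L_B$, but not on the mesh or on $\Delta t$.

\subsubsection{Discrete functional analysis}
For $w\in H_\T$, we apply the Sobolev inequality in $BV(\Omega)$, with the trace on $\Gamma_D$ as lower order term, to $w^2$. As in \cite{BCF}, \eqref{h:5} gives
\begin{equation}\label{e:dsob}
\|w^2\|_{L^{d/(d-1)}}\leq c\sum_\sigma\meas(\sigma)|D(w^2)|\leq c\,|w|_1\|w\| .
\end{equation}
Thus \eqref{e:FK} holds with $|w|_1$ in place of $\|\nabla w\|$, and so does the $L^\infty$ estimate for $\Delta_\T$. The test function $Vw^2$ gives the discrete version of \eqref{e:cacc},
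\begin{equation}\label{e:dcacc}
\sum_\sigma\tau(DV)^2\av{w^2}\leq4\|V\|_\infty^2|w|_1^2+2\|V\|_\infty\|\Delta_\T V\|_\infty\|w\|^2,
\end{equation}
where the supremum of $|V|$ includes the Dirichlet values.

The diamond of $\sigma\in\E$ is the union of the cones with base $\sigma$ and apex at the adjacent centers. On it we define $\av w=\av w_\sigma$ and $\nabla_\T w=d\,(D_{K,\sigma}w/d_\sigma)\,\bn_{K,\sigma}$, following \cite{CLP}. On the cones over Neumann edges we put $\av w=w_K$ and $\nabla_\T w=0$. For a smooth $\chi$, identified with its values at the points $\bx_K$ and $\bx_\sigma$, and for bounded edge values $\rho$ or more generally $\rho\in L^2$, the orthogonality of the mesh yields
\begin{equation}\label{e:consist}
\left|\sum_\sigma\tau\rho\,Dw\,D\chi-\int\rho\,\nabla_\T w\cdot\nabla\chi\right|\leq c\,\|\chi\|_{C^2}\,\Delta x\,\|\rho\|\,|w|_1 .
\end{equation}
The following compactness properties are classical \cite{EGH,CLP}.

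\begin{lem}\label{l:comp}
Consider meshes $\T_j$ with $\Delta x_j\to0$, and discrete functions $w_j$ with Dirichlet values $w_j^D(\bx_\sigma)$, where the $w_j^D$ are uniformly Lipschitz and converge uniformly to $w^D$.
\begin{enumerate}
\item[(a)] If $|w_j|_1$ is bounded, then along a subsequence $w_j$ and $\av{w_j}$ converge in $L^2(\Omega)$ to some $w\in w^D+\HD$, and $\nabla_{\T_j}w_j\rightharpoonup\nabla w$ in $L^2(\Omega)$.
\item[(b)] Suppose that the $w_j$ are piecewise constant in time on a bounded interval $J$, with steps $\Delta t_j\to0$ and time-independent Dirichlet values, and that
\[
\meas(K)\frac{w_K^{n+1}-w_K^n}{\Delta t}+\sum_{\sigma\in\E_K}\tau_\sigma\Phi_{K,\sigma}^{n+1}=\meas(K)f_K^{n+1},\qquad\Phi_{K,\sigma}=-\Phi_{L,\sigma}\ \text{ for }\sigma=K|L .
\]
If $\sum_n\Delta t\,\big(|w^n|_1^2+\sum_\sigma\tau(\Phi^n)^2+\|f^n\|^2\big)$ is bounded, the same convergences hold in $L^2(J\times\Omega)$.
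\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:dsob}, applied after subtracting the interpolant of $w_j^D$, the functions in (a) are bounded in $BV\cap L^{2d/(d-1)}$. This space embeds compactly in $L^2$. Moreover $\|\av w-w\|\leq c\Delta x|w|_1$ and $\|\nabla_\T w\|^2=d|w|_1^2$. For a smooth vector field $X$ vanishing near $\Gamma_N$, summation by parts gives
\[
\int\nabla_{\T_j}w_j\cdot X=-\int w_j\,\nabla\cdot X+\int_{\Gamma_D}w_j^D\,X\cdot\bn+O(\Delta x_j),
\]
which identifies the weak limit and the trace. For (b), we sum $k$ consecutive equations and test with $w^{n+k}-w^n\in H_\T$. This gives $\|w^{n+k}-w^n\|^2\leq c\sqrt{k\Delta t}\,(|w^{n+k}|_1+|w^n|_1)$. The time translates are therefore uniformly small in $L^2$, and the compactness theorem of Simon \cite{Si} applies.
\end{proof}

\subsection{Existence and bounds independent of the bias}

\begin{prop}\label{p:dbound}
For any mesh, time step, bias and non-negative initial condition, the scheme \eqref{e:scheme} has a solution. After increasing $M_1$ and decreasing $\gamma$ if necessary, independently of these data, every solution satisfies
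\[
N_K^n,\,P_K^n\ \leq\ 2\left(M_1+M_0(1+\gamma\Delta t)^{-n}\right),\qquad M_0=\max_K\max(N_K^0,P_K^0).
\]
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{p:bound}, with $\ell^n=M_1+M_0(1+\gamma\Delta t)^{-n}$. Note that $0\leq\ell^{n-1}-\ell^n\leq\eps\Delta t\,\ell^n$.

\emph{Step 1: The fluxes.} With $x=D_{K,\sigma}V$, one has $\F_{K,\sigma}[N,V]=\tau_\sigma(xN_K-B(x)D_{K,\sigma}N)$ and $y_KD_{K,\sigma}N\leq y_KD_{K,\sigma}y$. Since $B(x)=S(x)-x/2\geq0$ and $g(N)=Ny-y^2/2$, it follows that
\begin{align*}
\sum_Ky_K\sum_{\sigma\in\E_K}\F_{K,\sigma}[N,V]&\geq\int Ny\,\Delta_\T V+\sum_\sigma\tau\left(S(x)(Dy)^2+\tfrac12x\,D(y^2)\right)\\
&\geq s_0|y|_1^2+\int g(N)\,\Delta_\T V .
\end{align*}
The same holds for $(P,z,-V)$. The sum of the two drift terms is again controlled by \eqref{e:mono}.

\emph{Step 2: The bound.} We prove \eqref{e:Ebound} by induction on $n$, starting from $E^0=0$. Only the case $E^n\geq E^{n-1}$ needs an argument. In that case, the norm of $(y,z)^{n-1}$ with weights $\mu_N^{-1},\mu_P^{-1}$ is at most $1+\eps\Delta t$ times that of $(y,z)^n$. We also have
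\[
(N^n-N^{n-1})\,y^n\geq(y^n-y^{n-1})\,y^n-2\eps\Delta t\,\ell^ny^n,
\]
and the same inequality for $P$. After division by $(\ell^n)^2$, the time differences thus contribute at least $-\eps E^n-c\eps\|Y^n\|_{L^1}$. With Step 1 we obtain $s_0|Y^n|_1^2\leq c\eps(E^n+A^n)$, and the discrete form of \eqref{e:FK} gives \eqref{e:Ebound} for small $\eps$. We conclude by \eqref{e:stamp}. The argument applies equally to solutions defined for finitely many steps.

\emph{Step 3: Existence.} Let $u^n\geq0$ and $s\in[0,1]$. Given $u^*$, compute a potential from its positive part $(N^*,P^*)$. Then solve the first two equations of \eqref{e:scheme} with this potential, the time step $s\Delta t$, and the linear reaction terms of Remark~\ref{r:exist}. The matrices have non-positive off-diagonal entries and are strictly diagonally dominant by columns. The solution is therefore unique and non-negative, and it depends continuously on $(s,u^*)$. This map is constant at $s=0$, and its fixed points are bounded uniformly in $s$ by Step 2. By Brouwer's degree there is a fixed point at $s=1$.
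\end{proof}

As before, $M_*=6M_1$ and a solution is confined if it takes its values in $[0,M_*]$. Every solution is confined from the first index $n_0$ such that $M_0(1+\gamma\Delta t)^{-n_0}\leq2M_1$, and steady states do not exceed $2M_1$.

\subsection{Entropy dissipation and long-time behavior}

Let now $\Psi$ be the discrete harmonic function with the Dirichlet values of $\sum_iU_i\psi_i^D$, and $Z=V-\Psi$. The bounds \eqref{e:split} remain valid for confined solutions. We take $\theta=\theta_0/(1+|U|)$ with a small $\theta_0\in(0,1]$, and $\varphi_\pm=1\pm\theta\Psi$. We define
\[
\cD_\T(w)=|w|_1^2+\theta\sum_\sigma\tau(D\Psi)^2\av{w^2},\qquad\Lambda_\T(U)=\min\left\{\cD_\T(w):w\in H_\T,\ \|w\|=1\right\}.
\]

\begin{lem}\label{l:dcoerc}
One can choose $\theta_0$, independently of $U$ and of the mesh, such that $\frac12\leq\varphi_\pm\leq\frac32$ and, for every confined solution and every $w\in H_\T$,
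\[
\sum_K(\varphi_\mp w)_K\sum_{\sigma\in\E_K}\F_{K,\sigma}[w,\pm V]\ \geq\ \frac{s_0}4\,\cD_\T(w)-b\,\|w\|^2 .
\]
\end{lem}

\begin{proof}
By symmetry we treat the upper sign. Write $\varphi=\varphi_-$, $x=DV$, $p=D\Psi$ and $S=S(x)$. The left-hand side is
\[
Q=\sum_\sigma\tau\big(S\,Dw-x\av w\big)\big(\av\varphi Dw-\theta p\av w\big).
\]
We use the identity $\av\varphi\av wDw=\frac12D(\varphi w^2)+\frac\theta2p\av{w^2}$ and the relation between $\av w^2$ and $\av{w^2}$. Since $\sum_\sigma\tau p\,D(Zw^2)=0$, we also have
\[
\sum_\sigma\tau\,xp\av{w^2}=\sum_\sigma\tau\left(p^2\av{w^2}-2\av Z\,p\av wDw\right).
\]
Altogether,
\[
Q=\frac12\int\varphi w^2\Delta_\T V+\sum_\sigma\tau\left[\left(S\av\varphi-\frac\theta4xp\right)(Dw)^2+\frac\theta2p^2\av{w^2}-\theta\big(S+\av Z\big)p\av wDw\right].
\]
The last term is bounded in absolute value by $\frac\theta4p^2\av{w^2}+\theta(S+Z_*)^2(Dw)^2$. By \eqref{e:S} and \eqref{e:split}, one has $s_0\leq S\leq c(1+|U|)$, $|x|\leq2S$ and $|p|\leq c|U|$. Consequently
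\[
\theta(S+Z_*)^2+\tfrac\theta4|xp|\leq c\,\theta_0\,S .
\]
We fix $\theta_0$ so that the right-hand side is at most $S/4$ and $\theta\|\Psi\|_\infty\leq\frac12$. The bracket is then at least $\frac14S(Dw)^2+\frac\theta4p^2\av{w^2}$.
\end{proof}

\begin{theo}\label{t:fv}
Assume \eqref{h:1}--\eqref{h:6} and let $\kappa>0$. There are $U_*$ and $h_*>0$, depending only on the device, $\xi$, $L_B$ and $\kappa$, such that the following holds whenever $|U|\geq U_*$, $\Delta x\leq h_*$ and $\Delta t>0$. Any two confined solutions of \eqref{e:scheme} satisfy
\begin{equation}\label{e:dcontr}
\|u^n-\tilde u^n\|\leq c\,(1+\kappa\Delta t)^{-n}\,\|u^0-\tilde u^0\| .
\end{equation}
The scheme has exactly one steady state $u_\T^\infty$, and every solution satisfies
\[
\|u^n-u_\T^\infty\|+|V^n-V_\T^\infty|_1\leq c\,(1+\kappa\Delta t)^{-(n-n_0)},\qquad n\geq n_0 .
\]
\end{theo}

\begin{rema}
The product $|U|\Delta x$ is not restricted, so the boundary layers need not be resolved. The conclusion also holds on a fixed mesh of any size, with $U_*$ depending on the mesh, if for all $U\neq0$ each cell has an edge on which $D\Psi\neq0$. Indeed $\Lambda_\T(U)$ then grows at least linearly in $|U|$, which replaces Step 2 below. This covers all one-dimensional meshes.
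\end{rema}

\begin{proof}
\emph{Step 1: Entropy dissipation.} Let $(y,z)=u-\tilde u$ and $W=V-\tilde V$ for two confined solutions. Since $S$ is even and $L_B$-Lipschitz,
\begin{equation}\label{e:fluxdiff}
\F_{K,\sigma}[N,V]-\F_{K,\sigma}[\tilde N,\tilde V]=\F_{K,\sigma}[y,V]+\tau_\sigma\beta_\sigma D_{K,\sigma}W,\qquad|\beta_\sigma-\av{\tilde N}_\sigma|\leq L_B|D\tilde N|,
\end{equation}
where $\beta_\sigma$ does not depend on the orientation of $\sigma$. In particular $|\beta_\sigma|\leq(1+L_B)M_*$. A similar formula holds for the holes. We test the difference of the schemes with $\varphi_-y^{n+1}/\mu_N$ and $\varphi_+z^{n+1}/\mu_P$, and define $\cH^n$ by \eqref{e:H}. We use Lemma~\ref{l:dcoerc}, the bounds $|\varphi_\pm w|_1\leq2\cD_\T(w)^{1/2}$ and $|W|_1\leq c\|y-z\|$, and Young's inequality as for \eqref{e:diss}. With the Cauchy-Schwarz inequality in the time difference, this gives
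\begin{equation}\label{e:ddiss}
\sqrt{\cH^{n+1}}\ \frac{\sqrt{\cH^{n+1}}-\sqrt{\cH^n}}{\Delta t}+\frac{s_0}8\left(\cD_\T(y^{n+1})+\cD_\T(z^{n+1})\right)\leq c\,\cH^{n+1}.
\end{equation}
This inequality holds for all $U$, all meshes and all time steps.

\emph{Step 2: $\Lambda_\T(U)\to\infty$ as $|U|\to\infty$ and $\Delta x\to0$.} Otherwise, there are $|U_j|\to\infty$, $\Delta x_j\to0$ and $w_j\in H_{\T_j}$ with $\|w_j\|=1$ and $\cD_{\T_j}(w_j)$ bounded. We may assume that $U_j/|U_j|$ converges. The function $\phi_j=\Psi_j/|U_j|$ minimizes $|\cdot|_1$ for its Dirichlet values, so $|\phi_j|_1$ is bounded by \eqref{h:4}. By Lemma~\ref{l:comp}(a), along a subsequence, $\av{w_j}\to w$ in $L^2$ with $\|w\|=1$, and $\nabla_{\T_j}\phi_j\rightharpoonup\nabla\psi$. The limit $\psi$ is harmonic by \eqref{e:consist}, and it is not constant by \eqref{h:3}. On the other hand,
\[
\|\av{w_j}\nabla_{\T_j}\phi_j\|^2\leq\frac{d\,\cD_{\T_j}(w_j)}{\theta_j|U_j|^2}\longrightarrow0 .
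\]
Hence $w\nabla\psi=0$, which is impossible as in Lemma~\ref{l:Lambda}.

\emph{Step 3: Exponential decay.} If $\Lambda_\T(U)$ is large enough, \eqref{e:ddiss} gives $(1+\kappa\Delta t)\sqrt{\cH^{n+1}}\leq\sqrt{\cH^n}$, which proves \eqref{e:dcontr}. Comparing a confined solution with its translates shows that it converges, and its limit is a steady state by continuity of the scheme. Uniqueness follows from \eqref{e:dcontr}, since steady states are confined. The last estimate is \eqref{e:dcontr} started at $n_0$.
\end{proof}

\section{Thermal equilibrium and other stable biases}\label{sec:stable}

We finally consider bounded biases. At a steady state $u^\infty$, the linearization of \eqref{e:dd} is the system \eqref{e:diff} with $V=V^\infty$, $\tilde u=u^\infty$ and right-hand side $-\nabla R(u^\infty)\cdot(y,z)$. Its solutions are taken in $L^2_{\rm loc}(\HD)$, with time derivatives in $L^2_{\rm loc}((\HD)')$.

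\begin{defi}\label{d:stable}
A bias $U$ is \emph{stable} if \eqref{e:dd} has a steady state $u^\infty$ such that
\begin{enumerate}
\item[(i)] $u^\infty$ is the only bounded solution on $(-\infty,0]$;
\item[(ii)] the linearized system has no non-zero solution on $(-\infty,0]$ which is bounded in $L^2(\Omega)$.
\end{enumerate}
\end{defi}

These conditions express that the attractor is a single point and that this point is linearly stable. They hold for large $|U|$: condition (i) follows from \eqref{e:contr}, and \eqref{e:diss} also applies to the linearized system.

\subsection{Stability of the thermal equilibrium}

The boundary data are \emph{thermal} if, for some constants $\alpha_N,\alpha_P$,
\begin{equation}\label{e:thermal}
N^D=e^{\alpha_N+V^D},\quad P^D=e^{\alpha_P-V^D}\quad\text{on }\Gamma_D,\qquad\alpha_N+\alpha_P=0\ \text{ unless }r\equiv0 .
\end{equation}
There is then a steady state $N^\eq=e^{\alpha_N+V^\eq}$, $P^\eq=e^{\alpha_P-V^\eq}$, where $V^\eq\in H^1\cap L^\infty$ solves the resulting monotone Poisson equation \cite{Ma}. The next statement is essentially contained in \cite{GG}. We include the proof in the form that we need, without lower bounds on the densities.

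\begin{prop}\label{p:thermal}
A bias for which \eqref{e:thermal} holds is stable.
\end{prop}

\begin{proof}
\emph{Step 1: Condition (i).} Take a bounded solution on $(-\infty,0]$. Let $W=V-V^\eq$, $J_N=\nabla N-N\nabla V$ and $J_P=\nabla P+P\nabla V$. The relative entropy
\[
\mathbb E=\int\left(N\ln\frac N{N^\eq}-N+N^\eq+P\ln\frac P{P^\eq}-P+P^\eq+\frac{\lambda^2}2|\nabla W|^2\right)
\]
is bounded. We use the test functions $\zeta_N=\ln\frac{N+\eps}{N^\eq+\eps}-W$ and $\zeta_P=\ln\frac{P+\eps}{P^\eq+\eps}+W$. The time derivatives combine into the derivative of a functional which tends to $\mathbb E$ as $\eps\to0$. Moreover,
\[
J_N\cdot\nabla\zeta_N=\frac{|J_N|^2-\eps J_N\cdot\nabla V}{N+\eps}+\frac{\eps J_N\cdot\nabla V^\eq}{N^\eq+\eps}\geq\frac{|J_N|^2}{2(N+\eps)}-\frac\eps2|\nabla V|^2-O(\eps)|J_N||\nabla V^\eq| .
\]
The same holds for $P$, and $R\,(\zeta_N+\zeta_P)\geq-O(\eps)$ by \eqref{e:thermal}. In the limit we obtain, with $\mathbb I=\|J_N\|^2+\|J_P\|^2$ and some $\eta>0$,
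\[
\mathbb E(t)+\eta\int_s^t\mathbb I\leq\mathbb E(s),\qquad s<t .
\]
The function $Ne^{-V}-e^{\alpha_N}$ belongs to $\HD$, has gradient $e^{-V}J_N$, and $V$ is bounded. Hence $f_N=N-N^\eq e^W$ satisfies $\|f_N\|^2=O(\mathbb I)$, and so does $f_P=P-P^\eq e^{-W}$. By the monotonicity of the exponential, the Poisson equation gives $\lambda^2\|\nabla W\|^2\leq\int(f_P-f_N)W$. It follows that $\|\nabla W\|^2+\|u-u^\eq\|^2=O(\mathbb I)$, so $\mathbb E=O(\mathbb I)$. Therefore $(1+\eta'(t-s))\,\mathbb E(t)\leq\mathbb E(s)$ for some $\eta'>0$, and $s\to-\infty$ yields $\mathbb E(t)=0$.

\emph{Step 2: Condition (ii).} For the linearized system, let $\zeta_N=y/N^\eq-W$ and $\zeta_P=z/P^\eq+W$. These functions belong to $\HD$ by \eqref{e:cacc}. The linearized currents are $N^\eq\nabla\zeta_N$ and $P^\eq\nabla\zeta_P$, and the linearized reaction is $r(u^\eq)(\zeta_N+\zeta_P)$. The quantity
\[
\mathbb E_2=\int\left(\frac{y^2}{N^\eq}+\frac{z^2}{P^\eq}+\lambda^2|\nabla W|^2\right)=\int(y\zeta_N+z\zeta_P)
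\]
thus satisfies $\mathbb E_2'\leq-\eta(\|\nabla\zeta_N\|^2+\|\nabla\zeta_P\|^2)$ for some $\eta>0$. The second expression of $\mathbb E_2$ and the Poincaré inequality give $\mathbb E_2=O(\|\nabla\zeta_N\|^2+\|\nabla\zeta_P\|^2)$. So $\mathbb E_2$ decays exponentially, and it vanishes if it is bounded on $(-\infty,0]$.
\end{proof}

\subsection{Exponential decay for all $B$-schemes}

The principle that a scheme inherits the stability of the solution it approximates goes back at least to \cite{HR}. Here it takes the following global form.

\begin{theo}\label{t:transfer}
Assume \eqref{h:1}--\eqref{h:6}, and let $\mathcal U\subset\RR^q$ be a closed, possibly unbounded, set of stable biases. There are $\delta,\kappa,c_2>0$, depending only on the device, $\xi$, $L_B$ and $\mathcal U$, such that the following holds if $\operatorname{dist}(U,\mathcal U)+\Delta x+\Delta t\leq\delta$. The scheme \eqref{e:scheme} has exactly one steady state $u_\T^\infty$, and every solution satisfies
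\[
\|u^n-u_\T^\infty\|+|V^n-V_\T^\infty|_1\leq c_2\,e^{-\kappa(t^n-t^{n_0})},\qquad n\geq n_0 .
\]
Moreover, for $U\in\mathcal U$, $u_\T^\infty$ converges in $L^2(\Omega)$ to the steady state of \eqref{e:dd} as $\Delta x\to0$.
\end{theo}

\begin{proof}
As in Step 3 of the proof of Theorem~\ref{t:fv}, the first two assertions follow once we know that any two confined solutions satisfy
\begin{equation}\label{e:claim}
\|u^n-\tilde u^n\|\leq c_2\,e^{-\kappa t^n}\|u^0-\tilde u^0\| .
\end{equation}
We argue by contradiction.

\emph{Step 1: Normalization.} Suppose that \eqref{e:claim} fails with $\delta=\kappa=1/j$ and $c_2=j$, for every $j$. By Theorem~\ref{t:fv}, the corresponding biases $U_j$ are bounded, so we may assume $U_j\to U\in\mathcal U$. Let $n_j$ be the first index at which \eqref{e:claim} is violated. For small $\Delta t$, \eqref{e:ddiss} implies
\begin{equation}\label{e:growth}
\|u^n-\tilde u^n\|\leq c\,e^{c(t^n-t^{n'})}\|u^{n'}-\tilde u^{n'}\|,\qquad n'\leq n .
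\end{equation}
Hence $t^{n_j}\to\infty$. We shift time so that $t^{n_j}$ becomes $0$, and we divide $u_j-\tilde u_j$ and $V_j-\tilde V_j$ by $\|u_j(0)-\tilde u_j(0)\|$. Call the results $(y_j,z_j)$ and $W_j$. By the choice of $n_j$ and by \eqref{e:growth}, at the discrete times $t\leq0$,
\begin{equation}\label{e:normal}
\|(y_j,z_j)(t)\|\leq e^{|t|/j},\qquad\text{and}\qquad\|(y_j,z_j)(t)\|\geq c^{-1}\ \text{ if }t\geq-2 .
\end{equation}
Below we work on an arbitrary interval $J=(-T,0)$, and extract subsequences diagonally in $T$.

\emph{Step 2: Limit of the solutions.} Since $U_j$ is bounded, so are $\|V_j\|_\infty$, $|V_j|_1$ and $S(DV_j)$. We test the scheme with $N_j$ minus the interpolant of $N^D$. As $N_j$ is bounded and $S\geq s_0$, this bounds $\sum_n\Delta t\,|N_j^n|_1^2$, and therefore the fluxes. The same is true for $P_j$. By Lemma~\ref{l:comp}(b), $u_j$ converges in $L^2(J\times\Omega)$, and at almost every time in $L^2(\Omega)$, to some confined $u$. By Lemma~\ref{l:comp}(a) and \eqref{e:consist}, $\nabla_{\T_j}V_j\rightharpoonup\nabla V$, where $V$ is the potential of $u$ at bias $U$. For a smooth $\chi$ vanishing near $\overline{\Gamma_D}$, \eqref{e:S} gives
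\begin{equation}\label{e:Serr}
\sum_\sigma\tau\,|S(DV_j)-1|\,|Dw|\,|D\chi|\leq c\,\|\chi\|_{C^1}\Delta x_j\,|V_j|_1|w|_1 .
\end{equation}
We may thus replace $S$ by $1$ in the weak form of the scheme. Using \eqref{e:consist} with $\rho=1$ and $\rho=\av{N_j}$, we pass to the limit in the diffusion term and in the drift term. The latter is the product of a strongly and a weakly convergent factor. The limit currents are in $L^2$, so by density $u$ is a bounded solution of \eqref{e:dd} on $(-\infty,0]$. Condition (i) yields $u=u^\infty$. In the same way $\tilde u_j\to u^\infty$. Applied to discrete steady states, with any $\Delta t_j\to0$, this step also proves the last assertion of the theorem.

\emph{Step 3: Limit of the differences.} By \eqref{e:ddiss} and \eqref{e:normal}, $\sum_n\Delta t\,(|y_j^n|_1^2+|z_j^n|_1^2)$ is bounded on $J$, and so is $|W_j|_1$. The fluxes \eqref{e:fluxdiff} then satisfy the assumption of Lemma~\ref{l:comp}(b), thanks to \eqref{e:dcacc}. Hence $(y_j,z_j)\to(y,z)$ in $L^2(J\times\Omega)$, the discrete gradients converge weakly, and $\nabla_{\T_j}W_j\rightharpoonup\nabla W$ with $-\lambda^2\Delta W=z-y$.

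We pass to the limit in $\F[y_j,V_j]$ by \eqref{e:consist} and \eqref{e:Serr}. In the second term of \eqref{e:fluxdiff}, replacing $\beta$ by $\av{\tilde N_j}$ costs at most $c\|\chi\|_{C^1}\Delta x_j|\tilde N_j|_1|W_j|_1$, and $\av{\tilde N_j}\to N^\infty$ in $L^2$. The holes are treated alike. The reaction term is the product of $(y_j,z_j)$ with the mean of $\nabla R$ on the segment $[\tilde u_j,u_j]$. This mean is bounded and converges in measure to $\nabla R(u^\infty)$. The limit currents belong to $L^2$ by \eqref{e:cacc}. Therefore $(y,z)$ solves the linearized system on $(-\infty,0]$. By \eqref{e:normal} it is bounded in $L^2(\Omega)$ and does not vanish on $(-1,0)$, which contradicts (ii).
\end{proof}

Taking for $\mathcal U$ the union of $\{0\}$ and of the exterior of a large ball, we obtain the following statement. For thermal data it establishes, on fine discretizations, the decay observed in \cite[Section 4]{CH}.

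\begin{cor}
Assume \eqref{h:1}--\eqref{h:6}, and that the boundary data are thermal at $U=0$. There are $\delta>0$ and $U_*$ such that, if $\Delta x+\Delta t\leq\delta$ and $|U|\notin(\delta,U_*)$, the scheme has exactly one steady state. All its solutions converge to this steady state at an exponential rate which is independent of the mesh, of the time step and of the bias.
\end{cor}

\section{Conclusion}\label{sec:conclusion}

We have proved that the drift-diffusion system, which is known to be stable near thermal equilibrium, becomes stable again when the bias is large, whatever the device. The mechanism is the removal of perturbations through the contacts. It is captured by a weighted entropy which every $B$-scheme dissipates as well. At thermal equilibrium, and at any other stable bias, fine $B$-schemes decay exponentially although they need not preserve the continuous steady state.

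Several questions remain. By \cite{Mock,Al98}, the intermediate range of voltages cannot be removed in general, and we have not determined its size. Balancing the applied field against the space charge suggests a threshold of order $\lambda^{-2}$, well below the bounds of Remark~\ref{r:rate}. The constant $\delta$ of Theorem~\ref{t:transfer} comes from a compactness argument, so our results do not certify a computation on a prescribed mesh at a prescribed bias, such as those of \cite{CH}. Finally, the proofs use constant mobilities, two species and a bounded generation rate. They do not cover velocity saturation or avalanche generation, which matter in real devices at high fields.

\begin{thebibliography}{99}

\bibitem{Al94} F. Alabau, A uniqueness theorem for reverse biased diodes, \emph{Appl. Anal.} 52 (1994).

\bibitem{Al96} F. Alabau, Structural properties of the one-dimensional drift-diffusion models for semiconductors, \emph{Trans. Amer. Math. Soc.} 348 (1996), 823--871.

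\bibitem{Al98} F. Alabau, On the existence of multiple steady-state solutions in the theory of electrodiffusion, \emph{Trans. Amer. Math. Soc.} 350 (1998), 4709--4756.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, \emph{Comm. Math. Phys.} 253 (2005), 451--480.

\bibitem{BC} M. Bessemoulin-Chatard and C. Chainais-Hillairet, Exponential decay of a finite volume scheme to the thermal equilibrium for drift-diffusion systems, \emph{J. Numer. Math.} 25 (2017), 147--168.

\bibitem{BCF} M. Bessemoulin-Chatard, C. Chainais-Hillairet and F. Filbet, On discrete functional inequalities for some finite volume schemes, \emph{IMA J. Numer. Anal.} 35 (2015), 1125--1149.

\bibitem{BCJ} M. Bessemoulin-Chatard, C. Chainais-Hillairet and A. Jüngel, Uniform $L^\infty$ estimates for approximate solutions of the bipolar drift-diffusion system, arXiv:1702.06300.

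\bibitem{BMMM} K. Brewster, D. Mitrea, I. Mitrea and M. Mitrea, Extending Sobolev functions with partially vanishing traces from locally $(\eps,\delta)$-domains and applications to mixed boundary problems, \emph{J. Funct. Anal.} 266 (2014), 4314--4421.

\bibitem{CD} C. Chainais-Hillairet and J. Droniou, Finite-volume schemes for noncoercive elliptic problems with Neumann boundary conditions, \emph{IMA J. Numer. Anal.} 31 (2011), 61--85.

\bibitem{CH} C. Chainais-Hillairet and M. Herda, Large-time behavior of a family of finite volume schemes for boundary-driven convection-diffusion equations, arXiv:1810.01087.

\bibitem{CLP} C. Chainais-Hillairet, J.-G. Liu and Y.-J. Peng, Finite volume scheme for multi-dimensional drift-diffusion equations and convergence analysis, \emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 319--338.

\bibitem{CIL} P. Constantin, M. Ignatova and F.-N. Lee, Existence and stability of nonequilibrium steady states of Nernst-Planck-Navier-Stokes systems, \emph{Phys. D} 442 (2022), 133536.

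\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem{EGH} R. Eymard, T. Gallouët and R. Herbin, Finite volume methods, in \emph{Handbook of Numerical Analysis} VII, North-Holland, 2000, 713--1020.

\bibitem{FI1} W. Fang and K. Ito, Global solutions of the time-dependent drift-diffusion semiconductor equations, \emph{J. Differential Equations} 123 (1995), 523--566.

\bibitem{FI2} W. Fang and K. Ito, Asymptotic behavior of the drift-diffusion semiconductor equations, \emph{J. Differential Equations} 123 (1995), 567--587.

\bibitem{GG} H. Gajewski and K. Gröger, On the basic equations for carrier transport in semiconductors, \emph{J. Math. Anal. Appl.} 113 (1986), 12--35.

\bibitem{HR} J. G. Heywood and R. Rannacher, Finite element approximation of the nonstationary Navier-Stokes problem II. Stability of solutions and error estimates uniform in time, \emph{SIAM J. Numer. Anal.} 23 (1986), 750--777.

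\bibitem{JN} A. Jüngel and T. T. Nguyen, Time-uniform bounds and long-time asymptotics for a three-species drift-diffusion model for memristors, arXiv:2611.32411.

\bibitem{KS} T. Kan and M. Suzuki, Time-periodic flows of electrons and holes in semiconductor devices, arXiv:2002.06872.

\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem{Ma} P. A. Markowich, \emph{The Stationary Semiconductor Device Equations}, Springer, 1986.

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem{Mock} M. S. Mock, An example of nonuniqueness of stationary solutions in semiconductor device models, \emph{COMPEL} 1 (1982), 165--174.

\bibitem{NN} A. Nachaoui and N. R. Nassif, On the uniqueness of the solution to the drift-diffusion model in semiconductor analysis, \emph{COMPEL} 11 (1992).

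\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{St} G. Stampacchia, Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\end{thebibliography}
\end{document}
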